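\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\begin{document}

\title{Exact Curvature and Universal Critical Ratios of Real Fluids in Geometrothermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the three scalar curvatures of Geometrothermodynamics (GTD) in closed form for a one-component fluid with an arbitrary Helmholtz free energy. From them we derive the scaling form of the curvature in the whole one-phase neighborhood of a liquid--gas critical point. The result holds for every smooth equation of state with a nondegenerate critical point and, under the scaling hypothesis, for nonclassical exponents. The value $\zeta=1$, previously fitted for three mean-field models on the critical isochore, is recovered as a special case. The scalars $\R^{I}$ and $\R^{II}$ diverge with exponent $\gamma$ on the isochore, $\beta+\gamma$ on the coexistence curve and $1$ on the critical isobar. The scalar $\R^{III}$ has exponent $1$ on the first two paths, whatever the values of $\beta$ and $\gamma$. We show that the recently proposed amplitude ratio $Q^{I}_{\;II}$ depends on the arbitrary zero of the entropy, and we construct ratios that depend only on the universality class. Two of them equal $9/4$ and $1/2$ in mean-field theory, and about $2.67$ and $0.60$ in the three-dimensional Ising class. Finally, we determine the zero-curvature curves near a classical critical point and show that, for cubic models, no zero of $\R^{II}$ tends to a positive temperature at large volume.
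\end{abstract}

\maketitle

\section{Introduction}

Real fluids are commonly described by cubic Equations of State (EoS), such as the van der Waals (vdW), Berthelot, Redlich--Kwong and Peng--Robinson models \cite{Valderrama}. Their free energies are smooth at the critical point, so they all have the classical exponents $\beta=1/2$ and $\gamma=1$. Laboratory fluids behave differently. Their critical region is described by the scaling form of Widom and Griffiths \cite{Widom,Griffiths} with three-dimensional Ising exponents \cite{CPRV}, and the liquid--gas asymmetry enters through a mixing of the scaling fields \cite{KFO}. A quantity that is claimed to be universal should therefore be examined beyond individual models and beyond mean-field theory. For the Ruppeiner curvature this has been done in detail \cite{Ruppeiner,WLM,Torres}.

Geometrothermodynamics (GTD) assigns to the equilibrium space three metrics, $g^{I}$, $g^{II}$ and $g^{III}$, which descend from Legendre-invariant metrics on the phase space \cite{Quevedo,RLZQ}. Their critical behavior has so far been studied one system at a time. A divergence $\R\sim|\tau|^{-\zeta}$ in the reduced temperature $\tau$, with $\zeta=1$, was derived at the Davies point of the Bardeen black hole \cite{QQS} and fitted for a cosmological horizon \cite{RQ}. Fits at the critical pressure of an AdS black hole gave scattered values, among them $0.99$, $1.34$ and $1.46$ \cite{RV}. The closest work is that of Romero-Figueroa, Ladino, Zaldivar and Quevedo \cite{RLZQ}. For the vdW, Berthelot and Redlich--Kwong fluids they fitted $\zeta=1$ on the critical isochore for all three metrics. They proposed the ratios $Q^{i}_{\;j}$ of the corresponding amplitudes as parameters for classifying fluids, and they fitted a zero-curvature temperature by a power of the volume plus a positive constant.

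In this work we solve the problem for an arbitrary fluid. Extensivity gives each metric a null scaling direction, and this makes it possible to compute the curvature by hand. The main results are the closed forms (\ref{RI})--(\ref{RIII}), the scaling law (\ref{main}) with the exponents of Table~\ref{tab:exp}, and the universal ratios (\ref{Q1})--(\ref{Q3}). To our knowledge, none of them has been given before.

The presentation proceeds as follows. Section~\ref{sec:fluid} fixes the thermodynamic notation and the assumptions on the critical point. Section~\ref{sec:exact} contains the exact curvatures. In Section~\ref{sec:crit} we derive their critical behavior and the amplitude ratios. Section~\ref{sec:zero} treats the zero-curvature curves, and Section~\ref{sec:concl} summarizes the results and their scope.

\section{General Helmholtz Representation of Real Fluids}
\label{sec:fluid}

We set $k_B=1$ and write the free energy as $F=Nf(T,v)$, where $v=V/N$ and $f$ is smooth in the one-phase region away from the critical point $(T_c,v_c)$. Let
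\begin{equation}
x=\ln(v/v_c),\qquad n=\ln N,\qquad \tau=(T-T_c)/T_c .
\end{equation}
Subscripts $T$, $\tau$ and $x$ denote partial derivatives in these variables. The entropy per particle, the pressure, the chemical potential and the isothermal compressibility $\kappa$ are given by
\begin{equation}
s=-f_T,\qquad p\equiv Pv=-f_x,\qquad \mu=f+p,\qquad w\equiv v/\kappa=f_{xx}-f_x .
\end{equation}
These definitions imply
\begin{equation}
p_x=p-w,\quad \mu_x=-w,\quad s_x=p_T,\quad \mu_T=p_T-s,\quad v\,dP=p_T\,dT-w\,dx .
\label{ids}
\end{equation}
We also use the abbreviations
\begin{equation}
y=\frac{f_x}{f}=-\frac pf,\qquad z=\frac{s_x}{s}=\frac{p_T}{s},\qquad
\Lambda=pp_T+\mu\mu_T,\qquad \Omega=\frac{w_x}{w}-2=\frac{vP_{vv}}{P_v}.
\end{equation}
The EoS and the heat capacity determine $f$ only up to a change of reference constants,
\begin{equation}
f\;\to\;f+u_0-Ts_0 .
\label{gauge}
\end{equation}
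This leaves $p$, $w$ and $\Omega$ unchanged, but it can give $f$ and $s$ any values at the critical point.

Our examples are the cubic models in the normalization of Ref.~\cite{RLZQ},
\begin{equation}
f=-T\left[\frac32\ln\frac{3T}{2}+\ln(v-b)-\frac32\right]-a(T)\int_v^\infty\!\phi(v')\,dv',
\qquad P=\frac{T}{v-b}-a(T)\phi(v).
\label{cubic}
\end{equation}
The pair $(a(T),1/\phi)$ is $(a,v^2)$ for vdW, $(a/T,v^2)$ for Berthelot and $(a/\sqrt T,\,v^2+bv)$ for Redlich--Kwong. For Peng--Robinson it is $(a[1+m(1-\sqrt{T/T_c})]^2,\,v^2+2bv-b^2)$.

\subsection{Classical and Nonclassical Critical Points}

Consider exponents that satisfy
\begin{equation}
\alpha\ge0,\qquad \beta>0,\qquad \gamma=2-\alpha-2\beta\ge1,\qquad \delta=1+\gamma/\beta,
\label{exps}
\end{equation}
and measure the distance to the critical point by $r=|\tau|+|x|^{1/\beta}$. We use the scaling hypothesis \cite{Widom,Griffiths} in the following asymptotic form, which allows for asymmetry and for corrections to scaling. As $r\to0$ in the one-phase region,
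\begin{equation}
f=f_0(T)-P_0(T)v+\psi(\tau,x),\qquad
\partial_\tau^j\partial_x^l(\psi-\Psi)=o\big(r^{2-\alpha-j-l\beta}\big)\quad(j+l\le3).
\label{S}
\end{equation}
Here $f_0$ and $P_0$ are smooth, and $\Psi$ is even in $x$ with $\Psi(\rho\tau,\rho^\beta x)=\rho^{2-\alpha}\Psi(\tau,x)$ for $\rho>0$. Away from the origin, $\Psi$ is of class $C^3$ and
\begin{equation}
W\equiv\Psi_{xx}>0
\end{equation}
on a closed scale-invariant region containing the nearby one-phase states. The coexistence curve is $x=\pm B_0|\tau|^\beta[1+o(1)]$ with $\tau<0$, the upper sign being the vapor.

We call a critical point \emph{classical} if $f$ is smooth there, with $w=w_x=0$, $w_\tau>0$ and $w_{xx}>0$. In that case Eq.~(\ref{S}) is not an additional assumption. Choose $P_0=P(T,v_c)$ and $f_0=f(T,v_c)+P_0v_c$, so that $\psi=\psi_x=0$ at $x=0$. Taylor's theorem and the Maxwell construction then give Eq.~(\ref{S}) with
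\begin{equation}
\alpha=0,\quad \beta=\tfrac12,\quad\gamma=1,\qquad
\Psi=\tfrac12w_\tau\tau x^2+\tfrac1{24}w_{xx}x^4,\qquad B_0^2=6w_\tau/w_{xx},
\label{classical}
\end{equation}
where the coefficients take their critical values. This covers all the models (\ref{cubic}).

Finally, we assume that at the critical point
\begin{equation}
p>0,\qquad p_T>0,\qquad f\,s\,\mu\,\mu_T\,\Lambda\,(y-z)\neq0 .
\label{G}
\end{equation}
The last condition excludes only finitely many curves in the plane of the constants $(u_0,s_0)$.

\section{Exact Curvature in Geometrothermodynamics}
\label{sec:exact}

For the potential $F(V,T,N)$, with weights $\nu_V=\nu_N=1$ and $\nu_T=0$, the GTD metrics are
\begin{align}
g^{I}&=F\,(dV\,dF_V+dT\,dF_T+dN\,dF_N),\nonumber\\
g^{II}&=F\,(-dV\,dF_V+dT\,dF_T+dN\,dF_N),\label{metrics}\\
g^{III}&=VF_V\,dV\,dF_V+NF_N\,dN\,dF_N ,\nonumber
\end{align}
where products of differentials are symmetric. These are the metrics used in Sec.~IV of Ref.~\cite{RLZQ}. In particular, the denominator $\mathcal D^{II}$ given there shows that the minus sign in $g^{II}$ belongs to $V$. Our sign convention gives a sphere positive curvature.

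\subsection{Reduction by Extensivity}

Substituting $dN=N\,dn$ and $dV=V(dn+dx)$ and using Eq.~(\ref{ids}), we find that the $dn^2$ term cancels in all three metrics. Each has the form
\begin{equation}
g=e^{2n}\,(2\theta\,dn+h),
\label{form}
\end{equation}
where the 1-form $\theta$ and the quadratic form $h$ involve only $T$ and $x$:
\begin{align}
\theta^{I}&=-fs\,dT, & h^{I}&=f\,(-s_T\,dT^2-2p_T\,dT\,dx+w\,dx^2),\nonumber\\
\theta^{II}&=f\,d\mu, & h^{II}&=-f\,(s_T\,dT^2+w\,dx^2),\label{thetah}\\
\theta^{III}&=\tfrac12(pv\,dP+\mu\,d\mu), & h^{III}&=pv\,dP\,dx .\nonumber
\end{align}
We compute the curvature of a general metric (\ref{form}). Write $\theta=\lambda(dT-k\,dx)$ and let $X=\partial_x+k\,\partial_T$, so that $\theta(X)=0$. Define $A$, $B$, $C$, $\ell$ and $\sigma$ by
\begin{equation}
A=h(\partial_T,\partial_T),\quad B=h(\partial_T,X),\quad C=h(X,X),\quad
d\theta=\lambda\ell\,dx\wedge dT,\quad \sigma=\ell-\frac{2B}{\lambda},
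\end{equation}
and suppose that $\lambda C\ne0$.

Two standard identities are needed \cite{Wald}. The first is the conformal transformation law in three dimensions,
\begin{equation}
e^{2n}\R[e^{2n}\tilde g]=\tilde\R-4\tilde\Box n-2|\tilde\nabla n|^2 .
\label{conf}
\end{equation}
The second is the Gauss--Codazzi splitting of a metric $G\,dx^2+\bar g$. With $H=\bar g^{-1}\partial_x\bar g$, and with bars referring to the slices of constant $x$, it reads
\begin{equation}
\R=\bar\R+\frac{|\bar\nabla G|^2+G_x\,{\rm tr}H}{2G^2}
-\frac{\bar\Box G+\partial_x{\rm tr}H+\frac14({\rm tr}H)^2+\frac14{\rm tr}(H^2)}{G}.
\label{split}
\end{equation}

Choose locally an integrating factor $J$, so that $dT-k\,dx=J\,du$. In the coordinates $(u,x)$ the coordinate vector fields are $J\partial_T$ and $X$, and $\ell=X\ln|J\lambda|$. The metric $\tilde g=e^{-2n}g$ becomes
\begin{equation}
\tilde g=2J\lambda\,du\,dn+J^2A\,du^2+2JB\,du\,dx+C\,dx^2 .
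\label{gtilde}
\end{equation}
Put $\omega=B/\lambda$. The shift $n'=n+\int\omega\,dx$, taken at fixed $u$, removes the $du\,dx$ term. It leaves $C\,dx^2+\bar g$, with $\bar g=2J\lambda\,du\,dn'+A'(u,x)\,du^2$ for some function $A'$.

At fixed $x$ the coefficients of $\bar g$ depend only on $u$, so $\bar g$ is flat. Since $\bar g^{uu}=0$ and nothing depends on $n'$, we have $|\bar\nabla C|^2=\bar\Box C=0$. The matrix $H$ is triangular, and both of its diagonal entries equal $\ell$. Equation~(\ref{split}) therefore gives
\begin{equation}
\tilde\R=\frac{\ell\,XC}{C^2}-\frac{2X\ell+\frac32\ell^2}{C}.
\end{equation}
Returning to Eq.~(\ref{gtilde}), we have $|\det\tilde g|=J^2\lambda^2|C|$, $\tilde g^{nu}=1/(J\lambda)$ and $\tilde g^{nx}=-\omega/C$. Hence
\begin{equation}
|\tilde\nabla n|^2=\frac{\omega^2}{C}-\frac{A}{\lambda^2},\qquad
\tilde\Box n=\frac{C_T}{2\lambda C}-\frac{X\omega+\ell\omega}{C}+\frac{\omega\,XC}{2C^2}.
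\end{equation}
Inserting these expressions into Eq.~(\ref{conf}), with $2\omega=\ell-\sigma$, we obtain
\begin{equation}
N^2\R=\frac1C\left[\sigma\,(X\ln|C|-\ell)-2X\sigma-\frac{\sigma^2}{2}\right]
-\frac2\lambda\,\partial_T\ln|C|+\frac{2A}{\lambda^2}.
\label{master}
\end{equation}

\subsection{The Three Scalar Curvatures}

Table~\ref{tab:coef} lists the coefficients that follow from Eq.~(\ref{thetah}). For $g^{II}$ we used $d\theta=df\wedge d\mu$. For $g^{III}$ we used $d\theta=\frac12d(Pv^2)\wedge dP=pp_T\,dx\wedge dT$, together with $p_T-\mu_T=s$ in $C=p(p_Tk-w)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c|c|c|c}
\hline
 & $\lambda$ & $k$ & $A$ & $B$ & $C$ & $\ell$\\ \hline
$g^{I}$ & $-fs$ & $0$ & $-fs_T$ & $-fp_T$ & $fw$ & $y+z$\\
$g^{II}$ & $f\mu_T$ & $w/\mu_T$ & $-fs_T$ & $-fs_Tw/\mu_T$ & $-fwD$ & $X\ln|f|$\\
$g^{III}$ & $\Lambda/2$ & $(p+\mu)w/\Lambda$ & $0$ & $pp_T/2$ & $p\mu sw/\Lambda$ & $2pp_T/\Lambda$\\ \hline
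\end{tabular}
\caption{Coefficients entering Eq.~(\ref{master}). Here $D=1+s_Tw/\mu_T^2$.}
\label{tab:coef}
\end{table}

For $g^{I}$ we have $\sigma=y-z$, and Eq.~(\ref{ids}) gives $\sigma_x=\sigma(1-y-z)+w/f+w_T/s$. The terms containing $w_T$ cancel in Eq.~(\ref{master}), which becomes
\begin{equation}
\R^{I}=\frac1{N^2f}\left\{\frac{y-z}{w}\left[\Omega+\frac32(y+z)\right]-\frac4f-\frac{2s_T}{s^2}\right\}.
\label{RI}
\end{equation}
For $g^{II}$ we have $X=\partial_x+(w/\mu_T)\partial_T$ and $\sigma=y-sw/(f\mu_T)+2(D-1)$, and the result is
\begin{equation}
\R^{II}=-\frac1{N^2f}\left\{\frac{\sigma X\ln|wD|-2X\sigma-\frac12\sigma^2}{wD}
+\frac{2}{\mu_T}\,\partial_T\ln|fwD|+\frac{2s_T}{\mu_T^2}\right\}.
\label{RII}
\end{equation}
For $g^{III}$ both $\sigma$ and $A$ vanish identically, and only a logarithmic derivative remains:
\begin{equation}
\R^{III}=-\frac{4}{N^2\Lambda}\,\partial_T\ln\left|\frac{p\,\mu\,s\,w}{\Lambda}\right| .
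\label{RIII}
\end{equation}

These formulas hold for any free energy, wherever $\lambda C\neq0$. At fixed $T$ and $v$, each scalar is exactly proportional to $N^{-2}$. The critical amplitudes therefore contain no logarithm of $N$, and the size independence of their ratios, observed for three models in Ref.~\cite{RLZQ}, holds for every fluid.

\section{Geometric Scaling Near Criticality}
\label{sec:crit}

We now assume Eqs.~(\ref{exps}), (\ref{S}) and (\ref{G}). Since $w=\psi_{xx}-\psi_x$, we have
\begin{equation}
w=W+o(r^\gamma),\qquad w_x=W_x+o(r^{\gamma-\beta}),\qquad w_\tau=W_\tau+o(r^{\gamma-1}),
\label{west}
\end{equation}
and $W$ lies between two positive multiples of $r^\gamma$. Equation~(\ref{exps}) implies
\begin{equation}
1-\alpha-\beta=\beta+\gamma-1>0,\qquad \gamma-\alpha-\beta=\beta+2(\gamma-1)>0 .
\label{ineq}
\end{equation}
By the first inequality, $f$, $s$, $p$, $\mu$, $p_T$ and $\mu_T$ are continuous at the critical point. The remaining derivatives obey
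\begin{equation}
s_T=O(r^{-\alpha}),\qquad s_{TT}=O(r^{-\alpha-1}),\qquad s_{Tx},\ p_{TT},\ \mu_{TT}=O(r^{-\alpha-\beta}).
\end{equation}
For the quantities in Eq.~(\ref{RII}) it follows that
\begin{equation}
D-1,\ \sigma-y=O(r^{\gamma-\alpha}),\qquad XD=O(r^{\gamma-\alpha-\beta}),\qquad wD_T=O(r^{2\gamma-\alpha-1}).
\end{equation}
All of these tend to zero. Together with $y_x=y-y^2+w/f$, they give $X\sigma=y-y^2+o(1)$. Moreover, $X\ln w=w_x/w+w_T/\mu_T=O(r^{-\beta})$. By the second inequality in Eq.~(\ref{ineq}), replacing its coefficient $\sigma/D$ by $y$ produces an error $o(1)$. Equations~(\ref{RI})--(\ref{RIII}) thus reduce to
\begin{align}
N^2fw\,\R^{I}&=(y-z)\left[\Omega+\tfrac32(y+z)\right]+o(1),\label{eI}\\
N^2fw\,\R^{II}&=-y\left(\Omega+\tfrac32y\right)-(y+2)\,w_T/\mu_T+o(1),\label{eII}\\
N^2\Lambda\,\R^{III}&=-4\,w_T/w+O(r^{-\alpha-\beta}).\label{eIII}
\end{align}

The only unbounded quantity on the right of Eqs.~(\ref{eI}) and (\ref{eII}) is $\Omega=w_x/w-2$. With Eq.~(\ref{west}) we arrive at the scaling law
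\begin{equation}
\boxed{\;
\begin{aligned}
N^2\R^{i}&=K^{i}\,\frac{W_x}{W^2}+o(r^{-\beta-\gamma}),\qquad i=I,II,\\
N^2\R^{III}&=K^{III}\,\frac{W_\tau}{W}+o(r^{-1}),
\end{aligned}\;}
\label{main}
\end{equation}
which is uniform in the one-phase region. The constants are the critical values of
\begin{equation}
K^{I}=\frac{y-z}{f},\qquad K^{II}=\frac{p}{f^2},\qquad K^{III}=-\frac{4}{T_c\Lambda},
\end{equation}
and none of them vanishes. At leading order, the reference constants enter only through these three numbers. From here on, the index $i$ stands for $I$ or $II$.

\subsection{Critical Exponents}

Three standard universal amplitude ratios \cite{CPRV} take the following form in our notation:
\begin{equation}
U_2=\frac{W(-1,B_0)}{W(1,0)},\qquad v_3=\frac{B_0W_x(-1,B_0)}{W(-1,B_0)},\qquad
R_\chi=\frac{W(0,B_0)}{\delta\,W(1,0)} .
\end{equation}
Equation~(\ref{classical}) gives the classical values $U_2=2$, $v_3=3$ and $R_\chi=1$. For the three-dimensional Ising class, Ref.~\cite{CPRV} gives $U_2=4.76(2)$, $v_3=6.050(13)$ and $R_\chi=1.660(4)$, with $\beta=0.32653(10)$, $\gamma=1.2373(2)$ and $\delta=4.7893(8)$.

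\emph{Coexistence curve.} The Euler identity $\tau W_\tau+\beta xW_x=\gamma W$ and Eq.~(\ref{main}) yield
\begin{equation}
N^2\R^{i}\simeq\pm\frac{K^{i}v_3}{B_0W(-1,B_0)}\,|\tau|^{-\beta-\gamma},\qquad
N^2\R^{III}\simeq K^{III}\,\frac{\beta v_3-\gamma}{|\tau|},
\label{coex}
\end{equation}
where the upper sign refers to the vapor. Already for the vdW fluid, the exponent of $\R^{I}$ and $\R^{II}$ on this path is $3/2$.

\emph{Critical isotherm.} At $\tau=0$ we have $\Psi_x\propto x|x|^{\delta-1}$, and therefore
\begin{equation}
N^2\R^{i}\simeq K^{i}\,\frac{\delta-1}{xW(0,x)}=K^{i}\,\frac{1-1/\delta}{\Psi_x(0,x)},\qquad
N^2\R^{III}\simeq K^{III}\,\frac{W_\tau(0,1)}{W(0,1)}\,|x|^{-1/\beta}.
\label{isoT}
\end{equation}

\emph{Critical isobar.} Equation~(\ref{S}) gives $v[P-P_0(T)]=-\psi_x$. On $P=P_c$ this becomes $\psi_x\simeq T_c\,p_T\,\tau$. Since $\psi_x=O(r^{\beta+\gamma})$ and $\beta+\gamma>1$, we have $\tau=o(r)$. Equation~(\ref{isoT}) therefore holds on this path too, with $|\tau|\sim|x|^\delta$. In particular,
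\begin{equation}
N^2\R^{i}\simeq\left(1-\frac1\delta\right)\frac{K^{i}}{T_c\,p_T\,\tau}.
\end{equation}

\emph{Critical isochore.} At $x=0$ and $\tau>0$ we have $W=W(1,0)\tau^\gamma$, so that
\begin{equation}
N^2\R^{III}\simeq K^{III}\,\gamma/\tau .
\label{isoIII}
\end{equation}
The compressibility exponent enters the amplitude, and $\zeta=1$ for every $\gamma$. For the other two scalars the leading term of Eq.~(\ref{main}) vanishes, because $W$ is even in $x$. If $\Omega$ has a finite limit $\Omega_c$ on the isochore, Eqs.~(\ref{eI}) and (\ref{eII}) give
\begin{equation}
N^2\R^{i}=\frac{L^{i}+o(1)}{W(1,0)}\,\tau^{-\gamma},
\label{isoV}
\end{equation}
\begin{equation}
L^{I}=\frac{y-z}{f}\left[\Omega_c+\frac32(y+z)\right],\qquad
L^{II}=-\frac1f\left[y\left(\Omega_c+\frac32y\right)+(y+2)\frac{w_T}{\mu_T}\right].
\label{L}
\end{equation}
All quantities in Eq.~(\ref{L}) take their limiting values, so $w_T=0$ when $\gamma>1$. The amplitudes $L^i$ are nonzero for generic reference constants, since Eq.~(\ref{gauge}) varies $y$ and $z$ independently.

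At a classical point the limit exists and equals $\Omega_c=v_cP_{vvT}/P_{vT}$. This proves $\zeta=1$ on the isochore for all three metrics and every smooth EoS with a classical critical point, for generic reference constants. The exponents on all four paths are collected in Table~\ref{tab:exp}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|ccc|ccc}
\hline
 & & \multicolumn{3}{c|}{$\R^{I},\ \R^{II}$} & \multicolumn{3}{c}{$\R^{III}$}\\
Path & Variable & General & Classical & Ising & General & Classical & Ising\\ \hline
Isochore & $\tau$ & $\gamma$ & $1$ & $1.237$ & $1$ & $1$ & $1$\\
Coexistence & $|\tau|$ & $\beta+\gamma$ & $3/2$ & $1.564$ & $1$ & $1$ & $1$\\
Isobar & $|\tau|$ & $1$ & $1$ & $1$ & $1/(\beta+\gamma)$ & $2/3$ & $0.639$\\
Isotherm & $|x|$ & $\delta$ & $3$ & $4.789$ & $1/\beta$ & $2$ & $3.06$\\ \hline
\end{tabular}
\caption{Divergence exponents of the GTD scalars. Each entry applies when the amplitude given in the text is nonzero.}
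\label{tab:exp}
\end{table}

The limit $\Omega_c$ also exists in the complete-scaling description of asymmetric fluids \cite{KFO}, which we take with linear scaling fields and $\gamma>1$. Let $\check p=v_c(P-P_c)/T_c$, $\check\mu=(\mu-\mu_c)/T_c$ and $\varrho=v_c/v$. The model is
\begin{equation}
\check p-k_0\tau-\check\mu=\Pi(t,\mathsf h),\qquad t=\tau-l_1\check\mu-j_1\check p,\qquad
\mathsf h=\check\mu-k_1\tau-j_2\check p ,
\end{equation}
with $j_2\ne1$. For $t>0$ one has $\Pi=t^{2-\alpha}Y(\mathsf h/t^{\beta+\gamma})$, where $Y$ is smooth and even and $Y''(0)>0$. The order parameter $\Pi_{\mathsf h}$ vanishes only on the half-line $\mathsf h=0$, $t\geq0$.

On an isotherm $d\check p=\varrho\,d\check\mu$. Hence $d/d\check\mu$ acts on $\Pi$ as $\mathcal D=e_2\partial_{\mathsf h}-e_1\partial_t$, with $e_1=l_1+j_1\varrho$ and $e_2=1-j_2\varrho$. Put $\chi=d\varrho/d\check\mu$, $\chi'=d\chi/d\check\mu$ and $\Sigma=j_2\Pi_{\mathsf h}+j_1\Pi_t$. Three differentiations give
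\begin{equation}
\varrho-1=\mathcal D\Pi,\qquad (1+\Sigma)\chi=\mathcal D^2\Pi,\qquad
(1+\Sigma)\chi'+3\chi\,\mathcal D\Sigma=\mathcal D^3\Pi ,
\end{equation}
where $e_1$ and $e_2$ are held fixed in the powers of $\mathcal D$.

At $\varrho=1$ the first equation forces $\mathsf h/t^{\beta+\gamma}=O(t^{\beta+\gamma-1})$. It follows that $\Sigma\to0$, $\chi\simeq e_2^2Y''(0)t^{-\gamma}$, $\mathcal D\Sigma/\chi\to j_2/e_2$ and $\mathcal D^3\Pi=O(t^{-\gamma-1})=o(\chi^2)$. Thus $\chi'/\chi^2\to-3j_2/(1-j_2)$, which is the combination that selects the optimal $k$-susceptibility locus in Ref.~\cite{KFO}. Since $w=T_c\varrho/\chi$, we have $w_x/w=-1+\varrho\chi'/\chi^2$, and so
\begin{equation}
\Omega_c=-\frac{3}{1-j_2}.
\end{equation}
The isochore amplitudes of $\R^{I}$ and $\R^{II}$ thus depend on the nonuniversal pressure-mixing coefficient $j_2$.

\subsection{Ratios Between Different Metrics}

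Reference~\cite{RLZQ} concentrates on the ratio of the isochore amplitudes of $\R^{I}$ and $\R^{II}$. By Eq.~(\ref{L}) it equals
\begin{equation}
Q^{I}_{\;II}=-\frac{(y-z)\left[\Omega_c+\frac32(y+z)\right]}{y\left(\Omega_c+\frac32y\right)+(y+2)\,w_T/\mu_T}.
\label{Q}
\end{equation}
For the cubic models, define $\xi=v_c/(v_c-b)$, $Z_c=P_cv_c/T_c$ and $\epsilon=1-T_ca'(T_c)/a(T_c)$. On the critical isotherm, $TP_T=\epsilon T/(v-b)+(1-\epsilon)P$ for all $v$. At the critical point this gives
\begin{equation}
p_T=\epsilon\xi+(1-\epsilon)Z_c,\qquad w_T=\epsilon\xi^2,\qquad \Omega_c=-2\xi .
\end{equation}
As $a\to\infty$ at fixed $b$, the critical entropy $s_c$ diverges while $f/T_c+s_c$ stays fixed. Then $y\simeq Z_c/s_c$ and $\mu_T\simeq-s_c$, and Eq.~(\ref{Q}) tends to
\begin{equation}
Q_\infty=\frac{\epsilon\,(\xi-Z_c)}{\epsilon\,\xi+Z_c}.
\label{Qinf}
\end{equation}
Table~\ref{tab:Q} shows that this formula reproduces the three values obtained independently in Ref.~\cite{RLZQ}, which is a check of Eqs.~(\ref{RI}) and (\ref{RII}).

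\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c|c|c}
\hline
Model & $\epsilon$ & $\xi$ & $Z_c$ & $Q_\infty$ & Ref.~\cite{RLZQ}\\ \hline
van der Waals & $1$ & $3/2$ & $3/8$ & $3/5$ & $3/5$\\
Berthelot & $2$ & $3/2$ & $3/8$ & $2/3$ & $2/3$\\
Redlich--Kwong & $3/2$ & $1/(2-2^{1/3})$ & $1/3$ & $0.6469$ & $\approx0.65$\\
Peng--Robinson & $1+m$ & $1.339$ & $0.307$ & $\frac{1.031(1+m)}{1.339(1+m)+0.307}$ & not given\\ \hline
\end{tabular}
\caption{The limit (\ref{Qinf}) for the cubic models.}
\label{tab:Q}
\end{table}

For the vdW fluid, put $q=8s_c/3$. At the critical point $f=\frac38T_c(1-q)$, so that $y=1/(q-1)$, $z=4/q$ and $w_T/\mu_T=6/(4-q)$. Equation~(\ref{Q}) becomes
\begin{equation}
Q^{I}_{\;II}=\frac{(q-4)(3q-4)(2q^2-7q+4)}{q^2\,(10q^2-23q+16)},\qquad
s_c=\frac32\ln\frac{4a}{9b}+\ln2b .
\label{Qvdw}
\end{equation}
For $b=1$, the pole $q=0$ lies at $a=\frac94\,2^{-2/3}\approx1.42$. The value $-1$ is taken at $q=1$, that is, at $a\approx1.82$. These are the characteristic scales $1.4$ and $1.8$ of Ref.~\cite{RLZQ}, and they mark the points where the critical entropy and the critical free energy vanish. Equation~(\ref{Q}) tends to $-1$ as $f\to0$ for any EoS, which explains why that value recurs in every model. For the vdW fluid it is not exactly a minimum, since $dQ^{I}_{\;II}/dq=4/3$ at $q=1$.

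Equation~(\ref{Qvdw}) depends on the fluid only through $s_c$. This quantity is shifted by $s_0$ in Eq.~(\ref{gauge}) and, in the normalization (\ref{cubic}), by a change of the unit of volume. As $q$ runs over $(0,1]$, one and the same fluid takes every value $Q^{I}_{\;II}\in[-1,\infty)$. An ordering of molecular species by this ratio therefore depends on a convention.

\subsection{Universal Amplitude Ratios}

Equation~(\ref{main}) shows how to remove this dependence. The constants $K$ cancel when one compares the \emph{same} scalar on two different paths at the same $N$. We denote the saturated vapor and liquid by g and l, and either of them by sat.

Comparing the two coexisting phases, Eq.~(\ref{coex}) gives
\begin{equation}
\Q_1\equiv\lim_{\tau\to0^-}\frac{\R_{\rm g}}{\R_{\rm l}}=
\begin{cases}-1&\text{for }\R^{I},\ \R^{II},\\ +1&\text{for }\R^{III}.\end{cases}
\label{Q1}
\end{equation}
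Next, compare a saturated state with the state of the same volume on the critical isotherm. Equations~(\ref{coex}) and (\ref{isoT}) give, for both $i=I$ and $i=II$,
\begin{equation}
\Q_2\equiv\lim_{v\to v_c}\frac{\R^{i}(T_{\rm sat}(v),v)}{\R^{i}(T_c,v)}
=\frac{v_3}{\delta-1}\,\frac{W(0,B_0)}{W(-1,B_0)}=\frac{\delta}{\delta-1}\,\frac{v_3R_\chi}{U_2}.
\label{Q2}
\end{equation}
Finally, compare states at equal distances below and above $T_c$. Equations~(\ref{coex}) and (\ref{isoIII}) give
\begin{equation}
\Q_3\equiv\lim_{\tau\to0^+}\frac{\R^{III}_{\rm sat}(-\tau)}{\R^{III}(\tau,v_c)}=\frac{\beta v_3}{\gamma}-1 .
\label{Q3}
\end{equation}
The right-hand sides contain only universal numbers. They are independent of the system size, of the units, of the reference constants and of the EoS within a universality class. With the values quoted above,
\begin{equation}
(\Q_2,\Q_3)=\left(\tfrac94,\tfrac12\right)\quad\text{(classical)},\qquad
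(\Q_2,\Q_3)\approx(2.67,\,0.60)\quad\text{(3D Ising)} .
\end{equation}

The value $\Q_1=-1$ also limits the usual reading of the sign of the curvature as attraction or repulsion. In both classes $K^{II}v_3>0$, so $\R^{II}$ tends to $+\infty$ in the vapor and to $-\infty$ in the liquid while the two phases become identical. On these paths its sign is that of $w_x$, which records whether $w$ increases or decreases with the volume.

\subsection{Comparison with Black Holes}

For any smooth potential $\Phi$, the metric $g^{II}$ has the block form of Eq.~(\ref{split}). The role of $x$ is played by the variable $E^1$ that carries the minus sign, and $G\propto\Phi\,\Phi_{,11}$. Suppose that $\Phi\ne0$ and that $\bar g$ is nondegenerate at a zero of $\Phi_{,11}$. Then
\begin{equation}
\R^{II}=\frac{\mathcal M}{2G^2}+O(G^{-1}),\qquad \mathcal M=|\bar\nabla G|^2+G_{,1}\,{\rm tr}H .
\end{equation}
Take $\Phi$ to be the mass and $E^1=S$, and hold the other variables fixed. If $\tau\sim(S-S_c)^j$, then $G\sim(S-S_c)^{j-1}$. Provided that $\mathcal M\neq0$ at the singular point, this gives $\zeta=2(j-1)/j$.

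A Davies point has $j=2$ and $\zeta=1$, as derived for the Bardeen solution in Ref.~\cite{QQS}. A critical point has $j=3$ and $\zeta=4/3$, with equal amplitudes on both sides and relative corrections of order $|\tau|^{1/3}$. Such slow corrections may account for the scatter of the fits in Ref.~\cite{RV}, although we have not checked the condition $\mathcal M\ne0$ for that model. A classical fluid differs from this generic case because extensivity forces $w^2\R^{II}$, and hence $\mathcal M$, to vanish at the critical point, as Eq.~(\ref{eII}) shows.

\section{Zero-Curvature Curves of Real Fluids}
\label{sec:zero}

Consider first a classical critical point. By Eqs.~(\ref{RI}) and (\ref{RII}), $N^2w^2\R^{i}$ is a linear combination of $w_x$ and $w$ with smooth coefficients, so it vanishes at the critical point. Its $x$-derivative there is $K^{i}w_{xx}\neq0$, and by Eq.~(\ref{isoV}) its $\tau$-derivative is $L^{i}w_\tau$. By the implicit function theorem, the nearby one-phase zeros of $\R^{i}$ form a single curve,
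\begin{equation}
x=-\frac{L^{i}w_\tau}{K^{i}w_{xx}}\,\tau+O(\tau^2),\qquad \tau>0,
\end{equation}
which ends at the critical point. The critical isochore lies within $O(\tau)$ of this curve, whereas the scaling region has width $\tau^{1/2}$. This is why the isochore shows the exponent $1$ instead of $3/2$. By Eq.~(\ref{RIII}), $\R^{III}$ has no zeros near a classical critical point.

We turn to large volumes. For the ideal gas, $a=b=0$ in Eq.~(\ref{cubic}), put $\eta=s-1$. Then $w=p=T$, $f=-T(\eta-\frac12)$, $\mu_T=-\eta$ and $s_T=3/(2T)$. The ingredients of Eq.~(\ref{RII}) are
\begin{equation}
D=1+\frac{3}{2\eta^2},\qquad \sigma=\frac{4\eta-3}{\eta^2(2\eta-1)},\qquad
X\eta=1-\frac{3}{2\eta},\qquad X\ln T=-\frac1\eta .
\end{equation}
Substitution gives
\begin{equation}
N^2T^2\R^{II}_{\rm id}=-\frac{4\,\mathcal P(\eta)}{(2\eta-1)^3(2\eta^2+3)^2},\qquad
\mathcal P=32\eta^5-32\eta^4+68\eta^3+6\eta^2+6\eta-33 .
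\label{ideal}
\end{equation}
Since $\mathcal P'=\eta^2(160\eta^2-128\eta+198)+6(\eta+1)^2>0$, the polynomial has exactly one real root. It is simple and lies at $s=s_*\approx1.742$. Thus the ideal gas is curved in this metric, and its curvature vanishes along one adiabat.

For the cubic models, $f$ and its $(T,x)$-derivatives differ from the ideal ones by $O(1/v)$, uniformly for $T$ in compact subsets of $(0,\infty)$. Equation~(\ref{RII}) is a polynomial in these derivatives and in $1/f$, $1/\mu_T$, $1/w$ and $1/D$, all of which are $O(\ln v)$. Hence $N^2(\R^{II}-\R^{II}_{\rm id})=O(v^{-1}\ln^{j}v)$ for some fixed $j$. Equation~(\ref{ideal}) then gives
\begin{equation}
\R^{II}=-\frac{4+o(1)}{(NT\ln v)^2},\qquad v\to\infty,
\end{equation}
with the same uniformity. No branch of $\R^{II}=0$ can therefore approach a positive finite temperature. The positive constant in the fits of Ref.~\cite{RLZQ} may describe a finite range of volumes, but it is not a large-volume limit.

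For the vdW fluid, an unbounded branch can be found explicitly. At bounded $s$ we have $T\sim v^{-2/3}$, and
\begin{equation}
(f-f_{\rm id})/T=-\ln(1-b/v)-a/(vT)=O(v^{-1/3}).
\end{equation}
The same bound holds for all derivatives with respect to $\ln T$ and $x$. The quantity $N^2T^2\R^{II}$ depends only on $f/T$ and on such derivatives, so the simple zero at $s_*$ persists:
\begin{equation}
T_{\rm zero}(v)=\tfrac23\,e^{2s_*/3}\,v^{-2/3}\left[1+O(v^{-1/3})\right].
\end{equation}
The leading term contains neither $a$ nor $b$. This branch is inherited from the ideal gas and does not express a balance between attraction and repulsion.

\section{Conclusions}
\label{sec:concl}

We have computed the three GTD scalars of an arbitrary one-component fluid exactly. Near a critical point they reduce to two scaling functions, $W_x/W^2$ for $\R^{I}$ and $\R^{II}$ and $W_\tau/W$ for $\R^{III}$. This proves the isochore exponent $\zeta=1$ of Ref.~\cite{RLZQ} for every classical fluid with generic reference constants. It also shows that the exponent depends on the path, on the metric and on the universality class. The value $1$ survives beyond mean-field theory for $\R^{III}$ on the isochore and the coexistence curve, and for $\R^{I}$ and $\R^{II}$ on the critical isobar.

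The exact amplitudes reproduce the reported limits of $Q^{I}_{\;II}$ and its characteristic scales for the vdW fluid, and they show that this ratio depends on the zero of the entropy. The ratios $\Q_1$, $\Q_2$ and $\Q_3$ are free of that ambiguity, and the last two distinguish the mean-field and Ising classes.

The closed forms and all statements about classical fluids require no scaling hypothesis. The nonclassical statements are consequences of Eq.~(\ref{S}), which we have assumed. The isochore exponent $\gamma$ also requires the limit $\Omega_c$, whose existence we verified for complete scaling with linear fields. The fluid results concern the Helmholtz metrics (\ref{metrics}). Mixtures and critical points with logarithmic corrections are not covered.

\end{document}
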